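\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A pigeonhole proof of the upper bounds for
Davenport--Schinzel sequences and their generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nivasch's upper bounds for
$\lambda_s(n)$, the extremal function of Davenport--Schinzel sequences
of order $s$. The proof covers all $s\ge 3$, keeps the original error
terms, and applies equally to formation-free sequences.

Earlier proofs solve a divide-and-conquer recurrence for an extremal
function by a triple induction along the Ackermann hierarchy. We
dispense with that recurrence. Instead, we read off a linear number of
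tuples of intervals from one complete binary tree, and apply the
pigeonhole principle. The Ackermann function serves only to assign ranks
to the levels of the tree.

With one more page, the same technique gives Pettie's sharper bounds for
odd $s\ge 7$.
\end{abstract}

\section{Introduction}

We write $|S|$ for the length of a sequence $S$ and $\|S\|$ for the size
of its alphabet. Subsequences need not be contiguous. A sequence is
\emph{$r$-sparse} if equal symbols in it are always at least $r$
positions apart. An \emph{alternation} is a subsequence $abab\ldots$
with $a\ne b$, and a \emph{Davenport--Schinzel sequence of order $s$} is
a $2$-sparse sequence with no alternation of length $s+2$. The greatest
length of such a sequence on at most $n$ symbols is denoted
$\lambda_s(n)$.

This function was introduced by Davenport and Schinzel~\cite{DS}. It
governs the complexity of the lower envelope of $n$ functions, any two
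of which cross at most $s$ times. It is linear for $s\le 2$, while Hart
and Sharir~\cite{HS} proved that $\lambda_3(n)=\Theta(n\alpha(n))$,
where $\alpha$ is the inverse Ackermann function. Put
$t=\lfloor (s-2)/2\rfloor$. For even $s\ge 4$, Agarwal, Sharir, and
Shor~\cite{ASS} proved that
\[
n\cdot 2^{\alpha(n)^t/t!-O(\alpha(n)^{t-1})}\le \lambda_s(n)\le
n\cdot 2^{\alpha(n)^t+O(\alpha(n)^{t-1})}.
\]
Nivasch~\cite{Niv} brought the coefficient $1/t!$ into the upper bound,
and made the corresponding improvement for odd $s$, where the exponent
had an extra factor $\log_2\alpha(n)$. Pettie~\cite{Pet} later removed
this factor for odd $s\ge 5$, and showed that
$\lambda_5(n)=\Theta(n\alpha(n)2^{\alpha(n)})$.

\subsection{Formation-free sequences}

An \emph{$(r,j)$-formation} is a concatenation of $j$ permutations of
the same $r$ symbols. Following Klazar~\cite{Kl92} and
Nivasch~\cite{Niv}, we consider the greatest length $F_{r,j}(n)$ of an
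$r$-sparse sequence on at most $n$ symbols that has no $(r,j)$-formation
as a subsequence. A $(2,s+1)$-formation contains an alternation of
length $s+2$, so
\begin{equation}\label{eq_lambda_F}
\lambda_s(n)\le F_{2,s+1}(n).
\end{equation}

\subsection{Our results}

We give a new proof of the following theorem. Throughout, the constants
in the $O$ notation depend only on $r$ and $s$.

\begin{theorem}[{Nivasch~\cite[Theorems 1.2 and 1.3]{Niv}}]
\label{thm_main}
Fix $r\ge 2$ and $s\ge 3$, and put $t=\lfloor (s-2)/2\rfloor$. Both
$\lambda_s(n)$ and $F_{r,s+1}(n)$ are at most
\[
\begin{cases}
n\cdot 2^{(1/t!)\alpha(n)^t+O(\alpha(n)^{t-1})}, & s\text{ even};\\
n\cdot 2^{(1/t!)\alpha(n)^t\log_2\alpha(n)+O(\alpha(n)^t)},
& s\text{ odd}.
\end{cases}
\]
\end{theorem}

The two proofs in \cite{Niv}, and Pettie's streamlined versions
\cite{Pet,Pet3}, share one plan. The sequence is cut into layers, and
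its symbols are sorted into local ones and several kinds of global ones.
This gives a recurrence for an extremal function with an extra parameter
$m$, the number of blocks. The recurrence is solved by induction on the
order, on the level in the Ackermann hierarchy, and on $m$, with layer
sizes tuned to keep the error terms under control. Geneson~\cite{Gen}
found a reduction to the problem of stabbing interval chains, but the
bounds of Alon et al.~\cite{AKNSS} for that problem rest on an induction
of the same kind.

We replace this part of the argument by two independent facts about
binary trees. One bounds a number of leaves and does not involve the
Ackermann function (Lemma~\ref{lem_leaves}). The other counts certain
ancestors of a node and does not involve $s$ (Lemma~\ref{lem_ranks}).
Neither mentions sequences. They are joined by the pigeonhole principle
and the convergence of $\sum_h h^{2s+2}2^{-h}$. No bounds at
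intermediate levels of the inverse Ackermann hierarchy are needed, nor
any modified Ackermann functions.

Several ingredients are borrowed. The reduction in
Section~\ref{sec_reduction} is a form of the standard one
\cite{ASS,Kl92,Kl99,Niv}. The numbers $K_s(d)$ below, and the
distinction between first, middle, and last parts that produces them,
come from \cite{ASS,Niv}. Grouping the occurrences of a symbol into
clusters is from \cite[Lemma~4.1]{Niv}, and the use of stabbing tuples
to force a formation is from \cite{Gen}. Trees over the blocks of a
sequence, and their restrictions to one symbol, appear in Pettie's
derivation trees~\cite{Pet}. Our ranks resemble the levels in Tarjan's
analysis of set union~\cite{Tar}; a similar hierarchy of intervals
occurs in recent work of Wang~\cite{Wang} on chords of cycles. What we
believe to be new is the explicit family of tuples and its analysis in
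Section~\ref{sec_trees}.

Although Theorem~\ref{thm_main} does not require it, we also show that
Pettie's idea for odd orders takes a short form in this setting:

\begin{theorem}[Pettie~\cite{Pet}]\label{thm_odd}
For fixed odd $s\ge 7$ and $t=(s-3)/2$ we have
$\lambda_s(n)\le n\cdot 2^{(1/t!)\alpha(n)^t+O(\alpha(n)^{t-1})}$.
\end{theorem}

\subsection{The Ackermann function and its inverse}

We use the same definitions as \cite{Niv}. For integers $i\ge 0$ and
$k\ge 1$, let
\[
A_1(i)=2i,\qquad A_{k+1}(0)=1,\qquad
A_{k+1}(i+1)=A_k\bigl(A_{k+1}(i)\bigr).
\]
Each $A_k$ is strictly increasing. Let
$\alpha(n)=\min\{k\ge 1 : A_k(3)\ge n\}$.

\subsection{Organization of this paper}

Section~\ref{sec_reduction} derives Theorem~\ref{thm_main} from a lemma
on sequences cut into pieces, and Section~\ref{sec_trees} proves that
lemma. Section~\ref{sec_odd} proves Theorem~\ref{thm_odd}.
Appendix~\ref{app_growth} contains the one asymptotic calculation we
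need. No outside results are used.

\section{Upper bounds for Davenport--Schinzel and formation-free
sequences}\label{sec_reduction}

Define integers $K_s(d)$, for $s\ge 1$ and $d\ge 0$, by $K_1(d)=1$,
$K_2(d)=2$, and, for $s\ge 3$,
\begin{equation}\label{eq_K}
K_s(0)=2,\qquad
K_s(d)=K_{s-2}(d)K_s(d-1)+2K_{s-1}(d)\quad (d\ge 1).
\end{equation}
They are nondecreasing in $d$. For fixed $s\ge 3$ and
$t=\lfloor(s-2)/2\rfloor$, we check in Appendix~\ref{app_growth} that
\begin{equation}\label{eq_growth}
\log_2K_s(d)=
\begin{cases}
d^t/t!\pm O(d^{t-1}), & s\text{ even};\\
(d^t/t!)\log_2d\pm O(d^t), & s\text{ odd}.
\end{cases}
\end{equation}

In the following lemma the pieces $S_i$ are arbitrary sequences. They
may be empty or contain repetitions.

\begin{lemma}\label{lem_key}
Fix $r\ge 2$ and $s\ge 3$. Suppose that $S_1S_2\cdots S_m$ has at most
$n$ distinct symbols and no $(r,s+1)$-formation, and that $m\le 2n$.
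Then
\[
\sum_{i=1}^m\|S_i\|=O\bigl(nK_s(\alpha(n)+1)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By (\ref{eq_lambda_F}) it is enough to bound $F_{r,s+1}(n)$. Fix $n$ and
put $d=\alpha(n)+1$. For $s\ge 1$, let $\varphi_s$ be the supremum of
$|S|/\|S\|$ over all nonempty $r$-sparse sequences $S$ with $\|S\|\le n$
and no $(r,s+1)$-formation.

Take such an $S$ and remove the first and last occurrences of all its
symbols. What remains is at most $2\|S\|$ contiguous pieces $S_i$ of
$S$, each of them $r$-sparse. Every symbol of $S_i$ occurs in $S$ both
before and after $S_i$, so an $(r,j)$-formation in $S_i$ extends to an
$(r,j+2)$-formation in $S$.

If $s\le 2$, it follows that no piece has $r$ distinct symbols. By
sparsity each piece is shorter than $r$, and so $\varphi_s\le 2r$. If
$s\ge 3$, no piece contains an $(r,s-1)$-formation, so
\[
|S|\le 2\|S\|+\varphi_{s-2}\sum_i\|S_i\|.
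\]
Lemma~\ref{lem_key}, applied with $\|S\|$ in place of $n$, now gives
$\varphi_s=O(K_s(d)\varphi_{s-2})$. Therefore
\[
F_{r,s+1}(n)\le n\varphi_s=O\bigl(nK_s(d)K_{s-2}(d)\cdots\bigr),
\]
where the product ends with $K_4(d)$ or $K_3(d)$. By (\ref{eq_growth}),
the factor $K_s(d)$ has the required form, and any further factors are
absorbed by its error term.
\end{proof}

\begin{remark}
Nivasch's bound for an arbitrary forbidden pattern
\cite[Theorem~1.5]{Niv} follows as well, because a pattern of length
$\ell$ on $r$ symbols occurs, up to renaming, in every
$(r,\ell-r+1)$-formation \cite[Lemma~1.4]{Niv}. Here is that argument as
an induction on $r$, the case $r=1$ being trivial. Let the last new
symbol of the pattern first appear at position $p$. Match it to the
final symbol $c$ of permutation number $p-r+1$. By induction, the first
$p-1$ terms of the pattern occur in the first $p-r+1$ permutations with
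$c$ erased. Each of the remaining $\ell-p$ terms has a permutation to
itself.
\end{remark}

\section{A new technique: ranked trees}\label{sec_trees}

A \emph{ranked tree} is a finite rooted tree in which every internal
node has a nonnegative integer \emph{rank} and one or two children,
ordered from left to right. The leaves then form a row, and the leaves
in the subtree of a node $u$ form an interval $I(u)$ of this row.

\begin{definition}
An internal node $v$ \emph{sees} a node $u$ if $u$ is $v$ or an ancestor
of $v$, and no node on the path from $v$ to $u$ (including $v$) has
larger rank than $u$. Cut the row of leaves at both ends of $I(u)$ for
every $u$ that $v$ sees. If $v$ has two children, cut also between their
intervals. The resulting nonempty intervals are the \emph{cells} of $v$.
\end{definition}

Thus the cells of $v$ partition the entire row of leaves. We show first
that a tree with few ranks and many leaves has a node with many cells.
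We then rank a complete binary tree so that its low nodes, which are the
great majority, have few cells.

\subsection{Bounding the number of leaves}

An \emph{$(s,d)$-tree} is a ranked tree in which every internal node has
at most $s$ cells, and every internal node other than the root has rank
less than $d$.

\begin{lemma}\label{lem_leaves}
For $s\ge 1$ and $d\ge 0$, an $(s,d)$-tree $T$ has at most $K_s(d)$
leaves.
\end{lemma}

\begin{proof}
We use induction on $s+d$. A tree with one leaf satisfies the bound, and
a root with one child can be deleted. So assume that the root has two
children, which forces $s\ge 2$. Any other node with two children has at
least three cells. Hence if $s=2$ or $d=0$ there is no such node, and
$T$ has two leaves.

Let $s\ge 3$ and $d\ge 1$. On each path down from the root, stop at the
first node after the root that is a leaf or has rank $d-1$. Let
$u_1,\ldots,u_p$ be these nodes from left to right, so $p\ge 2$. Let
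$T_i$ be the subtree rooted at $u_i$, and let $T'$ be the tree obtained
from $T$ by shrinking each $T_i$ to a leaf.

An internal node of $T'$ has the same number of cells in $T'$ as in $T$,
since none of its cuts splits an interval $I(u_i)$. So $T'$ is an
$(s,d-1)$-tree, and $p\le K_s(d-1)$.

Every internal node of $T_i$ sees $u_i$. Its cells in $T$ therefore
include its cells in $T_i$, at least one more on the left if $i>1$, and
at least one more on the right if $i<p$. So $T_1$ and $T_p$ are
$(s-1,d)$-trees, and the other $T_i$ are $(s-2,d)$-trees. Altogether $T$
has at most $2K_{s-1}(d)+K_s(d-1)K_{s-2}(d)=K_s(d)$ leaves.
\end{proof}

\subsection{Ranking the complete binary tree}

Heights in a complete binary tree are measured from the leaves, which
have height $0$.

\begin{lemma}\label{lem_ranks}
Let $1\le H\le n$. The complete binary tree of height $H$ can be given
ranks in $\{0,\ldots,\alpha(n)\}$ so that every node of height $h\ge 1$
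sees at most $(h+2)^2$ nodes, and hence has $O(h^2)$ cells.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(n)$. For an integer $h\ge 1$, let $\rho(h)$ be the
largest $k\in\{1,\ldots,\alpha\}$ such that
\[
h\text{ is a value of }A_k\qquad\text{or}\qquad k\le\alpha-h,
\]
and let $\rho(h)=0$ if there is no such $k$. Give rank $\rho(h)$ to all
nodes of height $h$.

Suppose that a node of height $h$ sees its ancestor of height $g>h$, and
put $k=\rho(g)$. Then $\rho\le k$ throughout $[h,g]$. One of $h$ and
$h+1$ is a value of $A_1$, so $k\ge 1$. Moreover,
$k\ge\rho(h)\ge\alpha-h>\alpha-g$. By the definition of $\rho(g)$, we
must have $g=A_k(i)$ for some $i$, and $i\ge 1$ since $g\ge 2$.

If $k=\alpha$, then $i\le 3$, because $g\le n\le A_\alpha(3)$. If
$k<\alpha$, let $x$ be the largest value of $A_{k+1}$ with $x\le h$; it
exists since $A_{k+1}(0)=1$. The next value of $A_{k+1}$ is $A_k(x)$. It
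exceeds $h$ and satisfies $\rho(A_k(x))>k$, so it exceeds $g=A_k(i)$.
Hence $i<x\le h$.

In both cases $\alpha-h\le k\le\alpha$ and $1\le i\le h+2$. This leaves
at most $(h+1)(h+2)<(h+2)^2$ possibilities for $g$.
\end{proof}

\subsection{Applying the pigeonhole principle}

\begin{proof}[Proof of Lemma~\ref{lem_key}]
Append empty pieces until $m=2^H$ is the least power of two that is at
least $2n$. Then $m<4n$ and $1\le H\le n$. Let $T$ be the ranked tree of
Lemma~\ref{lem_ranks}, and place $S_1,\ldots,S_m$ at its leaves in
order. A \emph{tuple} is a set of $s+1$ cells of one node of $T$. There
are $m/2^h$ nodes of height $h$, so the number of tuples is at most
\begin{equation}\label{eq_tuples}
\sum_{h\ge 1}\frac{m}{2^h}\cdot O(h^{2s+2})=O(n).
\end{equation}

Put $d=\alpha(n)+1$ and $K=K_s(d)$. For each symbol, list from left to
right the leaves at which it occurs. Divide this list into consecutive
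\emph{clusters} of $K+1$ leaves, with at most $K$ leaves left over. If
$N$ is the total number of clusters of all symbols, then
\[
\sum_i\|S_i\|\le (K+1)N+Kn.
\]
It remains to show that $N=O(n)$.

For a cluster $X$, let $T_X$ be the ranked tree formed by the paths from
the root of $T$ to the leaves in $X$. The cells of a node in $T_X$ are
the nonempty intersections of $X$ with its cells in $T$. All ranks are
less than $d$ and $|X|>K$, so by Lemma~\ref{lem_leaves} some node of
$T_X$ has more than $s$ cells. Thus $X$ meets every cell of some tuple.
Charge $X$ to one such tuple.

Two clusters of the same symbol cannot be charged to the same tuple: one
lies wholly to the left of the other, so they cannot both meet its first
and last cells. And if clusters of $r$ different symbols were charged to
one tuple, then each of its $s+1$ cells would contain a permutation of
these symbols, giving an $(r,s+1)$-formation. So each tuple is charged
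at most $r-1$ times, and $N=O(n)$ by (\ref{eq_tuples}).
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\section{Obtaining Pettie's bound for odd orders}\label{sec_odd}

Fix an odd $s\ge 5$. Pettie~\cite{Pet} observed that two symbols sharing
a block are usually nested around it, and that for odd $s$ this forces a
longer alternation. We express this idea in terms of ranked trees.

The \emph{word} of a node $u$ is obtained by walking from the root to
$u$ and writing $L$ or $R$ whenever we leave a node with two children by
its left or right child. Call $u$ \emph{winding} if its word contains
both $LR$ and $RL$. Call an $(s,d)$-tree \emph{tame} if, whenever a node
$v$ sees a winding node $u$, at most $s-3$ cells of $v$ lie inside
$I(u)$.

\begin{lemma}\label{lem_tame}
A tame $(s,d)$-tree has at most $(d+1)^{s+1}K_{s-1}(d)$ leaves.
\end{lemma}

\begin{proof}
We use the decomposition into $T'$ and $T_1,\ldots,T_p$ from the proof
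of Lemma~\ref{lem_leaves}. It shows, first, that for every $j\ge 1$ the
words in a $(j,d)$-tree have length at most $(d+1)^j$. Indeed, in the
base cases they have length at most $1$. Otherwise a path runs through
$T'$ and at most one $T_i$, and induction gives the bound
$d^j+(d+1)^{j-1}\le(d+1)^j$.

We prove the lemma by induction on $d$. For $d=0$ there are at most two
leaves. Let $d\ge 1$, and assume as before that the root has two
children. Then $T'$ is a tame $(s,d-1)$-tree, so
$p\le d^{s+1}K_{s-1}(d-1)$. If $u_i$ is winding, then $T_i$ is an
$(s-3,d)$-tree, by tameness.

The remaining $u_i$ have words $L^aR^b$ or $R^aL^b$ with
$1\le a\le d^s$ and $b\ge 0$. As they are leaves of $T'$, the word of
one is never a prefix of the word of another. So there are at most
$2d^s$ of them, and their subtrees are $(s-1,d)$-trees. By
Lemma~\ref{lem_leaves} and (\ref{eq_K}), the number of leaves is at most
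\begin{align*}
d^{s+1}K_{s-1}(d-1)K_{s-3}(d)+2d^sK_{s-1}(d)
&\le(d^{s+1}+2d^s)K_{s-1}(d)\\
&\le(d+1)^{s+1}K_{s-1}(d).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem_key_odd}
Suppose that $S_1\cdots S_m$ has at most $n$ distinct symbols and no
alternation of length $s+2$, and that $m\le 2n$. Then
$\sum_i\|S_i\|=O(nd^{s+1}K_{s-1}(d))$, where $d=\alpha(n)+1$.
\end{lemma}

\begin{proof}
Form $T$ and the clusters as in the proof of Lemma~\ref{lem_key}, but
with $K=(d+1)^{s+1}K_{s-1}(d)$. Again we must show that there are $O(n)$
clusters. Those that meet $s+1$ cells of some node number $O(n)$, by the
earlier argument with $r=2$.

For any other cluster $X$, the tree $T_X$ is an $(s,d)$-tree, and by
Lemma~\ref{lem_tame} it is not tame. So some node $v$ sees a node $u$
that is winding in $T_X$, and $X$ meets $s-2$ cells of $v$ in $T$ that
lie inside $I(u)$. Charge $X$ to the choice of $v$, $u$, and these
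cells. By Lemma~\ref{lem_ranks} there are $O(n)$ such choices, as in
(\ref{eq_tuples}). We claim that none is charged twice.

Two clusters with the same charge belong, as before, to different
symbols $a$ and $b$. Erase all other symbols, and say that the remaining
sequence starts with $a$. It switches between $a$ and $b$ at most $s$
times. Both symbols occur in each of the $s-2$ cells. Since $u$ is
winding for both clusters, both symbols also occur on each side of
$I(u)$. Hence each of these $s$ disjoint stretches contains exactly one
switch, and there are no others. As $s$ is odd, the sequence ends with
$b$. It follows that on each side of $I(u)$, every $a$ precedes every
$b$.

Define the \emph{distance} of an occurrence outside $I(u)$ as the height
of the lowest common ancestor of its leaf and $u$. The subword $LR$ in
the word of $u$ for the cluster of $a$ gives an $a$ on the left at some
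distance $x$, and an $a$ on the right at a distance $x'>x$. Likewise,
the subword $RL$ for the cluster of $b$ gives a $b$ on the left at some
distance $y$, and a $b$ on the right at a distance $y'<y$. Distances do
not decrease as we move away from $I(u)$, so $y\le x$ and $x'\le y'$.
Thus $y\le x<x'\le y'<y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_odd}]
Repeat the proof of Theorem~\ref{thm_main}, now taking the supremum
$\varphi_s$ over Davenport--Schinzel sequences of order $s$. An
alternation in a piece $S_i$ extends by one symbol at each end, so the
pieces have order $s-2$. Lemma~\ref{lem_key_odd} gives
$\varphi_s=O(d^{s+1}K_{s-1}(d)\varphi_{s-2})$ for odd $s\ge 5$, and
$\varphi_3=O(d)$ by Theorem~\ref{thm_main}. Therefore
\[
\lambda_s(n)\le n\,d^{O(1)}K_{s-1}(d)K_{s-3}(d)\cdots K_4(d).
\]
For $s\ge 7$ we have $t\ge 2$, so $d^{O(1)}=2^{O(d^{t-1})}$, and the
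theorem follows from (\ref{eq_growth}).
\end{proof}

\section{Conclusion and open problems}

The proof separates the two features of the bounds. The function
$\alpha(n)$ counts the ranks used to keep every node from seeing too
many ancestors, and $K_s(d)$ bounds the size of a tree with $d$ ranks
and at most $s$ cells per node.

We have not tried to recover the leading constant in
$\lambda_3(n)\sim 2n\alpha(n)$ \cite{Kl99,Niv}. For $s=5$,
Section~\ref{sec_odd} gives $n\alpha(n)^{O(1)}2^{\alpha(n)}$, which
improves on Theorem~\ref{thm_main} but is weaker than Pettie's tight
bound. Can a finer charging rule give these two results? Can the known
lower-bound constructions, which are recursive, be described directly on
the tree of Lemma~\ref{lem_ranks}?

\appendix

\section{On the asymptotic growth of $K_s(d)$}\label{app_growth}

We prove (\ref{eq_growth}) by induction on $s$; compare
\cite[Appendix~B]{Niv}. For $s=3$ we have $K_3(d)=4d+2$. Let $s\ge 4$,
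and put $P(d)=\prod_{i=1}^dK_{s-2}(i)\ge 2^d$. Then $\log_2P(d)$ has the
form claimed for $\log_2K_s(d)$. For $s=4$ this holds because
$P(d)=2^d$. For $s\ge 5$ it follows by summing (\ref{eq_growth}) for
$s-2$, since
\[
\sum_{i=1}^d i^{t-1}=\frac{d^t}{t}\pm O(d^{t-1}),\qquad
\sum_{i=1}^d i^{t-1}\log_2i=\frac{d^t}{t}\log_2d\pm O(d^t).
\]
Dividing (\ref{eq_K}) by $P(d)$ and telescoping, we get
\[
\frac{K_s(d)}{P(d)}=2+2\sum_{i=1}^d\frac{K_{s-1}(i)}{P(i)}.
\]
By induction, $\log_2K_{s-1}(i)$ is $O(i^{t-1}\log i)$ for even $s$ and
$O(i^t)$ for odd $s$. In both cases it is $o(\log_2P(i))$, so for large
$i$ the $i$-th summand is at most $P(i)^{-1/2}\le 2^{-i/2}$. Hence
$K_s(d)=\Theta(P(d))$, which proves (\ref{eq_growth}).

\end{document}
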